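\documentclass{amsart}
\usepackage{amsmath,amssymb,bbm}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\ones{\mathbbm{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Stability and classification of conformally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of a connected graph weights $w\geq 0$ of mean $1$, and let $\lambda_2(w)$ and $\lambda_n(w)$ be the extreme nontrivial Laplacian eigenvalues. The graph is \emph{conformally rigid} if $w=\ones$ maximizes the first and minimizes the second. Steinerberger and Thomas proved that distance-regular graphs have this property. We strengthen their theorem to a sharp stability inequality. For degree $k$ it implies
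$$\frac{\lambda_n(w)}{\lambda_2(w)}\geq\left(1+\frac{\Var(w)}{k+1}\right)\frac{\lambda_n(\ones)}{\lambda_2(\ones)},$$
so that every non-constant weight strictly widens the spectrum. This holds for all $2$-walk-regular graphs and fails for some $1$-walk-regular graphs. We also answer a question of Steinerberger and Thomas by determining all conformally rigid circulants with two generators. In each fixed degree, with finitely many exceptions, we show that constant weights maximize $\lambda_2$ on a circulant exactly when $\lambda_2$ comes from an edge-transitive quotient of a specific kind. The analogous statement for $\lambda_n$ is false.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
This paper is about graphs whose Laplacian spectrum cannot be improved by weighting the edges. We ask how much is lost when the weights are changed anyway, and which circulants have this property. All graphs $G=(V,E)$ are finite, simple and connected, with $n=|V|\geq2$. For $w\in\RR^E$, the weighted Laplacian $L_w$ is the symmetric matrix with
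$$f^\top L_wf=\sum_{ij\in E}w_{ij}(f(i)-f(j))^2.$$
We call $w$ \emph{admissible} if $w\geq0$ and $\sum_e w_e=|E|$. In that case $L_w$ has eigenvalues $0=\lambda_1(w)\leq\lambda_2(w)\leq\dots\leq\lambda_n(w)$. We write $L,\lambda_2,\lambda_n$ when $w=\ones$, and $\mathcal E_\lambda$ for an eigenspace of $L$.

\begin{definition}[\cite{ST,GST}]
The graph $G$ is \emph{lower rigid} if $\lambda_2(w)\leq\lambda_2$ for all admissible $w$, and \emph{upper rigid} if $\lambda_n(w)\geq\lambda_n$ for all admissible $w$. It is \emph{conformally rigid} if it is both.
\end{definition}

Steinerberger and Thomas \cite{ST} showed that edge-transitive graphs and distance-regular graphs are conformally rigid, and they gave a sufficient condition for Cayley graphs.

\subsection{Motivation}
The notion is modeled on Hersch's theorem \cite{hersch}: among metrics of fixed area on $\mathbb S^2$, the round one maximizes the first nonzero eigenvalue, and only round metrics do. The theorem on distance-regular graphs \cite[Theorem 2.2]{ST} has no such equality case. Uniqueness is proved in \cite{ST} only for $K_n$, and the general case is raised there as a question. We supply the equality case, in quantitative form, for every distance-regular graph.

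A second question in \cite[\S 2.5]{ST} asks for a description, in terms of $n,a,b$, of the conformally rigid circulants $C_n(\{a,b\})$. It also asks what happens with more generators.

\subsection{Related results}
\subsubsection{Conformal rigidity}
The link between eigenvalue optimization and graph embeddings is developed in \cite{GHW,SBXD}. Gouveia, Steinerberger and Thomas \cite{GST} proved that $1$-walk-regular graphs are conformally rigid, crediting also an argument of Winter. They gave a necessary and sufficient eigenvector criterion for abelian Cayley graphs and an infinite family of rigid circulants. Niu \cite{niu} showed that one eigenvector suffices as a certificate for any vertex-transitive graph, and reduced the abelian case to linear feasibility. Assump\c{c}\~ao, Coutinho and Godsil \cite{ACG} proved that constant weights optimize all partial sums of the eigenvalues exactly for $1$-walk-regular and $1$-walk-biregular graphs. These theorems concern the optimality of $\ones$ and how to certify it. To our knowledge, neither a stability theorem nor a classification of rigid circulants was known.

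\subsubsection{Tools}
Lemma~\ref{lem:var} below is a matrix form of the Bhatia--Davis variance bound \cite{BD}. The Gram matrix of a vertex neighborhood in an eigenspace underlies Terwilliger's bounds on local eigenvalues \cite[Theorem 4.4.3]{BCN}, which were extended to $2$-walk-regular graphs in \cite{CDKP}. Combining the two extreme eigenspaces is also the idea behind the fundamental bound of \cite{JKT}. For circulants we use theorems of Mann \cite{mann} and W{\l}odarski \cite{wlod} on vanishing sums. Such sums are a known tool for eigenvalue multiplicities, see for instance \cite{XZZ,xue}.

\subsection{Organization of the paper}
The results are stated in \S\ref{sec:main}. Section~\ref{sec:emb} collects what we need about spectral embeddings, and \S\ref{sec:proofs} contains the proofs. None of them relies on a computer.

\section{Main Results}\label{sec:main}
\subsection{Summary}
\begin{enumerate}
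\item On a distance-regular graph, the movement of $\lambda_2$ and $\lambda_n$ controls the distance from $w$ to $\ones$. The inequality is sharp (Theorem~\ref{thm:stable}).
\item A local condition decides whether one of the two eigenvalues already determines the weights (Theorem~\ref{thm:oneside}).
\item The conformally rigid circulants with two generators are classified (Theorem~\ref{thm:two}).
\item In every degree, all but finitely many lower rigid circulants arise from one construction (Theorem~\ref{thm:cyc}).
\end{enumerate}

\subsection{Distance-regular graphs}
A graph is \emph{$t$-walk-regular} if, for every $\ell$, the number of walks of length $\ell$ from $i$ to $j$ depends only on the distance $d(i,j)$ as long as $d(i,j)\leq t$. All distance-regular graphs and all $2$-arc-transitive graphs are $2$-walk-regular. A $2$-walk-regular graph is regular, of degree $k$ say, and each edge lies in the same number $a_1$ of triangles. We put $b_1=k-1-a_1$.

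For admissible $w$, define the relative losses $\alpha,\beta$ by
$$\lambda_2(w)=(1-\alpha)\lambda_2,\qquad \lambda_n(w)=(1+\beta)\lambda_n.$$
Conformal rigidity says that always $\alpha,\beta\geq0$. We measure the distance from $w$ to $\ones$ by
$$\Var(w)=\frac1{|E|}\sum_{e\in E}(w_e-1)^2\qquad\text{and}\qquad \Delta(w)=\frac{\|L_w-L\|_F^2}{nk}.$$
The off-diagonal entries contribute exactly $\Var(w)$ to $\Delta(w)$, so $\Var(w)\leq\Delta(w)$.

\begin{theorem}\label{thm:stable}
Let $G$ be distance-regular, or more generally $2$-walk-regular, of degree $k$. For every admissible $w$ we have $\alpha,\beta\geq0$ and
\begin{equation}\label{eq:main}
\Delta(w)\leq(\lambda_n-k-1)\,\alpha+(k+1-\lambda_2)\,\beta+(\lambda_2+\lambda_n-k-1)\,\alpha\beta.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:cond}
For such a graph and every admissible $w$ with $\lambda_2(w)>0$,
\begin{equation}\label{eq:cond}
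\frac{\lambda_n(w)}{\lambda_2(w)}\geq\left(1+\frac{\Var(w)}{k+1}\right)\frac{\lambda_n}{\lambda_2}.
\end{equation}
Moreover, $\ones$ is the only admissible weight with $\lambda_2(w)=\lambda_2$ and $\lambda_n(w)=\lambda_n$. It is thus the unique minimizer of both $\lambda_n(w)/\lambda_2(w)$ and $\lambda_n(w)-\lambda_2(w)$.
\end{corollary}

The factor in \eqref{eq:cond} does not involve the size, the diameter or the spectral gap of $G$. There is little room for improvement.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item If $G$ is $2$-walk-regular with $k\geq2$ and has a perfect matching, then equality holds in \eqref{eq:main} for some $w\neq\ones$.
\item For each $t\in(0,1)$, put weights $1\pm t$ alternately on an even cycle $C_n$. The ratio of the two sides of \eqref{eq:main} tends to $1$ as $n\to\infty$.
\item For every bipartite $2$-walk-regular graph with $k\geq2$, \eqref{eq:cond} is false if $1/(k+1)$ is replaced by a number larger than $4/(k-1)$.
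\item There are infinitely many arc-transitive, hence $1$-walk-regular, graphs with an admissible $w\neq\ones$ for which $\alpha=\beta=0$.
\end{enumerate}
\end{proposition}

By (4), Theorem~\ref{thm:stable} cannot be extended to the classes of graphs in \cite{GST,ACG}.

\subsection{One eigenvalue at a time}
Let $G$ be $2$-walk-regular and not complete. We will see that $\lambda_2<k+1<\lambda_n$. Let $A_i$ be the adjacency matrix of the \emph{local graph} induced on the neighbors of $i$, and for $\omega\in\RR^E$ put $\omega_i=(\omega_{ij})_{j\sim i}$. For $\lambda\in\{\lambda_2,\lambda_n\}$ define
$$\eta=-1-\frac{b_1}{k+1-\lambda},\qquad Z_\lambda=\left\{\omega\in\RR^E:\ \ones^\top\omega_i=0\text{ and }A_i\omega_i=\eta\,\omega_i\text{ for all }i\right\}.$$

\begin{theorem}\label{thm:oneside}
The set of admissible maximizers of $\lambda_2(w)$ has affine hull $\ones+Z_{\lambda_2}$. The set of admissible minimizers of $\lambda_n(w)$ has affine hull $\ones+Z_{\lambda_n}$. Furthermore:
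\begin{enumerate}
\item The maximizer of $\lambda_2(w)$ is unique if $a_1\leq3$. It is not unique for $K_{2,2,2,2}$, which has $a_1=4$.
\item If $a_1=0$, the minimizer of $\lambda_n(w)$ is unique if and only if $G$ is not bipartite.
\item The minimizer of $\lambda_n(w)$ is unique for the Shrikhande graph, but not for $K_4\square K_4$.
\end{enumerate}
\end{theorem}

Both graphs in (3) are strongly regular with parameters $(16,6,2,2)$. So uniqueness for $\lambda_n$ cannot be read off from the intersection array.

\subsection{Circulants with two generators}
Write $C_n(\{a,b\})$ for the Cayley graph of $\ZZ_n$ with generators $\pm a,\pm b$, where $\gcd(a,b,n)=1$, $a,b\not\equiv0$ and $a\not\equiv\pm b\pmod n$. Two circulants are \emph{equivalent} if their generating sets differ by multiplication with a unit of $\ZZ_n$.

\begin{theorem}\label{thm:two}
Suppose $G=C_n(\{a,b\})$ has degree $4$. Then $G$ is conformally rigid if and only if one of the following holds.
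\begin{enumerate}
\item[(A)] $a^2\equiv\pm b^2\pmod n$.
\item[(B)] For $c=a-b$ or for $c=a+b$, the number $m=\gcd(n,c)$ satisfies $m\geq5$ and
\begin{equation}\label{eq:B}
\cos\left(\frac{\pi r}{n}\right)\cos\left(\frac{\pi m}{n}\right)\leq\cos\left(\frac{2\pi}{m}\right).
\end{equation}
Here $j$ is any solution of $jc\equiv m\pmod n$, and $r$ is the distance from $2ja-m$ to the nearest multiple of $2n/m$.
\item[(C)] $G$ is equivalent to $C_6(\{1,2\})$ or to $C_{30}(\{3,5\})$.
\end{enumerate}
Up to equivalence, the only other lower rigid circulant of degree $4$ is $C_{12}(\{2,3\})$. In degree $3$, the only lower rigid circulants are $K_4$ and $K_{3,3}$, and both are conformally rigid.
\end{theorem}

\textbf{Comments.}
\begin{enumerate}
\item Inequality \eqref{eq:B} is automatic if $m\geq5$ and $m^2\geq2n$, because then $2\pi/m\leq\pi m/n\leq\pi/2$.
\item The example $C_{18}(\{1,5\})$ of \cite{ST} has $m=6$. For $n=21$ the theorem says that $G$ is conformally rigid exactly when $a\equiv\pm b\pmod 7$. This gives the nine graphs of degree $4$ listed in \cite[\S2.5]{ST}.
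\item The graph $C_{30}(\{3,5\})$ satisfies neither (A) nor (B). It owes its rigidity to the identity $\cos36^\circ+\cos60^\circ=\cos72^\circ+\cos0^\circ$.
\end{enumerate}

\subsection{Circulants of any degree}
Let $G=\Cay(\ZZ_n,S)$, where $S=-S$ generates $\ZZ_n$, $0\notin S$ and $|S|=k$. Each character $\chi$ of $\ZZ_n$ is an eigenvector of $L$ with eigenvalue $\sum_{s\in S}(1-\chi(s))$. Let $M_\lambda$ be the set of characters with eigenvalue $\lambda$.

\begin{definition}
An eigenvalue $\lambda>0$ is \emph{cyclotomic} if there is a $\chi\in M_\lambda$, of order $m$ say, such that reduction modulo $m$ maps $S$ onto a coset of a subgroup $H\leq\ZZ_m^\times$, with all fibers of the same size.
\end{definition}

Such an eigenvalue is inherited from a quotient of $G$ isomorphic to the edge-transitive circulant $\Cay(\ZZ_m,H)$.

\begin{theorem}\label{thm:cyc}
Let $\lambda=\lambda_2$ (respectively $\lambda=\lambda_n$). If $\lambda$ is cyclotomic, then $G$ is lower (respectively upper) rigid. The converse holds under each of the following assumptions:
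\begin{enumerate}
\item[(a)] $\lambda=\lambda_2$ and $n>(5k)^{\lceil k/2\rceil}$;
\item[(b)] $\lambda<1/k$ or $\lambda>2k-1/k$;
\item[(c)] $n$ is prime, or $n$ has no prime factor $p\leq2k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:prime}
For a circulant of prime order, lower rigidity, upper rigidity and edge-transitivity are equivalent.
\end{corollary}

Some lower bound on $n$ is needed in (a), since $\lambda_2$ is not cyclotomic for $C_{30}(\{3,5\})$. One might hope that (a) holds for $\lambda_n$ too, at least for conformally rigid graphs. It does not.

\begin{proposition}\label{prop:72}
There are infinitely many conformally rigid circulants of degree $72$ for which $\lambda_n$ is not cyclotomic.
\end{proposition}

\textbf{Questions.} We leave two problems open.
\begin{enumerate}
\item What is the best constant in \eqref{eq:cond}? We have determined only its order of magnitude in $k$.
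\item Is there a structural description of the upper rigid circulants not covered by (b) and (c)?
\end{enumerate}

\section{Spectral Embeddings}\label{sec:emb}
An \emph{embedding} of $G$ on $\mathcal E_\lambda$, for $\lambda>0$, is a matrix $P$ whose columns lie in $\mathcal E_\lambda$. Its rows $p_i$ are indexed by the vertices. It is \emph{edge-isometric} if $\|p_i-p_j\|$ has the same positive value on all edges.

\begin{proposition}[{\cite[Proposition 4.3]{ST}, as stated in \cite[\S2]{GST}}]\label{prop:emb}
A graph is lower (upper) rigid if and only if it has an edge-isometric embedding on $\mathcal E_{\lambda_2}$ (on $\mathcal E_{\lambda_n}$).
\end{proposition}

We need a quantitative form of one direction. It holds for every graph.

\begin{lemma}\label{lem:var}
Let $P$ be an edge-isometric embedding on $\mathcal E_\lambda$ with $\|P\|_F=1$. If $w=\ones+\omega$ is admissible, then
$$\|L_\omega P\|_F^2\leq(\lambda-\lambda_2(w))(\lambda_n(w)-\lambda).$$
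In particular, $\lambda_2(w)\leq\lambda\leq\lambda_n(w)$.
\end{lemma}
\begin{proof}
We have $\tr(P^\top L_\omega P)=\sum_{ij\in E}\omega_{ij}\|p_i-p_j\|^2=0$, since the edges have equal length and $\sum_e\omega_e=0$. As $L_wP=\lambda P+L_\omega P$, it follows that
$$\tr(P^\top L_wP)=\lambda,\qquad \tr(P^\top L_w^2P)=\lambda^2+\|L_\omega P\|_F^2.$$
The matrix $X=(L_w-\lambda_2(w)I)(\lambda_n(w)I-L_w)$ is positive semidefinite on $\ones^\perp$, which contains the columns of $P$. Expanding $\tr(P^\top XP)\geq0$ gives the claim.
\end{proof}

For circulants, Proposition~\ref{prop:emb} becomes a linear condition. The following is a form of the criteria in \cite{GST,niu}, and we include its short proof.

\begin{lemma}\label{lem:char}
The graph $\Cay(\ZZ_n,S)$ has an edge-isometric embedding on $\mathcal E_\lambda$ if and only if there is a probability vector $\mu$ on $M_\lambda$ such that $\sum_\chi\mu_\chi\re\chi(s)$ is independent of $s\in S$.
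\end{lemma}
\begin{proof}
Given $\mu$, take the real and imaginary parts of $p_g=(\sqrt{\mu_\chi}\,\chi(g))_{\chi\in M_\lambda}$. Then $\|p_{g+s}-p_g\|^2=2-2\sum_\chi\mu_\chi\re\chi(s)$ is constant, and averaging over $s$ shows that it equals $2\lambda/k>0$. Conversely, any embedding can be written as $p_g=\sum_{\chi\in M_\lambda}\chi(g)v_\chi$ with complex vectors $v_\chi$. By Parseval's identity,
$$\frac1n\sum_g\|p_{g+s}-p_g\|^2=\sum_\chi\|v_\chi\|^2(2-2\re\chi(s)).$$
So we may take $\mu_\chi$ proportional to $\|v_\chi\|^2$.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Stability}\label{subsec:stab}
Let $G$ be $2$-walk-regular and put $\kappa=k+1$. Since $\kappa=\tr(L^2)/\tr(L)$ is a weighted mean of the nonzero eigenvalues, $\lambda_2\leq\kappa\leq\lambda_n$. Both inequalities are strict unless $\lambda_2=\lambda_n$, that is, unless $G$ is complete.

Fix an eigenvalue $\lambda>0$. Let the columns of $P$ be an orthonormal basis of $\mathcal E_\lambda$, rescaled so that $\|P\|_F=1$. Then $PP^\top$ is a polynomial in the adjacency matrix. Hence there are numbers $\gamma_0=1,\gamma_1,\gamma_2$ with
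$$n\langle p_i,p_j\rangle=\gamma_{d(i,j)}\qquad\text{whenever }d(i,j)\leq2.$$
With $\theta=k-\lambda$, the eigenvalue equation gives $k\gamma_1=\theta$ and $1+a_1\gamma_1+b_1\gamma_2=\theta\gamma_1$. Therefore
\begin{equation}\label{eq:gamma}
1-\gamma_1=\frac\lambda k,\qquad b_1(\gamma_1-\gamma_2)=1+\frac{(k-1-\theta)\theta}{k}=\frac{\lambda(\kappa-\lambda)}{k}.
\end{equation}
In particular $P$ is edge-isometric. If $G$ is complete, then $b_1=0$ and $\gamma_2$ does not occur. Otherwise $b_1\geq1$.

The key point is that the left side of Lemma~\ref{lem:var}, divided by $\lambda$, is an affine function of $\lambda$ whose value at $\kappa$ is $\Delta(w)$.

\begin{lemma}\label{lem:affine}
For each $w=\ones+\omega$ there is a number $\nu$, independent of $\lambda$, such that
$$\|L_\omega P\|_F^2=\lambda\big(\Delta(w)-(\kappa-\lambda)\nu\big).$$
\end{lemma}
\begin{proof}
Row $i$ of $L_\omega P$ is $v_i=\sum_{j\sim i}\omega_{ij}(p_i-p_j)$. For neighbors $j,l$ of $i$,
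$$n\langle p_i-p_j,p_i-p_l\rangle=\begin{cases}2(1-\gamma_1)&\text{if }j=l,\\ 1-\gamma_1&\text{if }d(j,l)=1,\\ (1-\gamma_1)-(\gamma_1-\gamma_2)&\text{if }d(j,l)=2.\end{cases}$$
Let $\sigma_i=\sum_{j\sim i}\omega_{ij}$, and let $N_i$ be the sum of $\omega_{ij}\omega_{il}$ over ordered pairs of neighbors of $i$ with $d(j,l)=2$. Then
$$n\|v_i\|^2=(1-\gamma_1)\Big(\sigma_i^2+\sum_{j\sim i}\omega_{ij}^2\Big)-(\gamma_1-\gamma_2)N_i.$$
The bracket is the squared norm of row $i$ of $L_\omega$. Summing over $i$ and using \eqref{eq:gamma} gives the claim with $\nu=\sum_iN_i/(nkb_1)$, or with $\nu=0$ if $G$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Lemma~\ref{lem:var} gives $\alpha,\beta\geq0$. Put $W=\lambda_n-\lambda_2$. Apply Lemmas~\ref{lem:var} and~\ref{lem:affine} at $\lambda_2$ and at $\lambda_n$, and divide by the eigenvalue:
\begin{align*}
\Delta(w)-(\kappa-\lambda_2)\nu&\leq\alpha(W+\beta\lambda_n),\\
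\Delta(w)+(\lambda_n-\kappa)\nu&\leq\beta(W+\alpha\lambda_2).
\end{align*}
If $G$ is complete, then $W=0$ and $\lambda_2=\lambda_n=\kappa$, and the first line is \eqref{eq:main}. Otherwise, multiply the two lines by the positive numbers $(\lambda_n-\kappa)/W$ and $(\kappa-\lambda_2)/W$ and add them. The terms with $\nu$ cancel. Since
$$\lambda_n(\lambda_n-\kappa)+\lambda_2(\kappa-\lambda_2)=W(\lambda_2+\lambda_n-\kappa),$$
the result is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
We have $\alpha\leq1$ and $\lambda_n\leq2k$. So the right side of \eqref{eq:main} is
$$(\lambda_n-\kappa)(\alpha+\alpha\beta)+(\kappa-\lambda_2+\alpha\lambda_2)\beta\leq\kappa(\alpha+\beta+\alpha\beta).$$
Thus $(1+\beta)/(1-\alpha)\geq(1+\alpha)(1+\beta)\geq1+\Var(w)/\kappa$, which is \eqref{eq:cond}. If $\alpha=\beta=0$, then $\Var(w)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
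(1) Let $w^*$ equal $k$ on a perfect matching and $0$ elsewhere. Then $\alpha=1$, $\lambda_n(w^*)=2k$ and $\Delta(w^*)=\Var(w^*)=k-1$. The right side of \eqref{eq:main} is $(1+\beta)\lambda_n-\kappa=k-1$.

(2) The eigenvalues of $L_w$ are $2\pm2\sqrt{1-(1-t^2)\sin^2(2\pi j/n)}$ for $0\leq j<n/2$. Hence $\beta=0$, and $\alpha\to t^2$ as $n\to\infty$. Inequality \eqref{eq:main} reads $t^2\leq\alpha$.

(3) A regular bipartite graph has a perfect matching. For $w=(\ones+w^*)/2$ we have $\Var(w)=(k-1)/4$, $\lambda_2(w)\geq\lambda_2/2$ and $\lambda_n(w)=2k=\lambda_n$. So $\lambda_n(w)/\lambda_2(w)\leq2\lambda_n/\lambda_2$.

(4) For $m\geq5$, take the arc-transitive graph on $\ZZ_m\times\ZZ_2$ in which $(x,u)\sim(x\pm1,v)$ for all $u,v$. Give an edge the weight $1+t$ if $u=v$ and $1-t$ otherwise. The eigenvalues are $4-4\cos(2\pi j/m)$ and $4-4t\cos(2\pi j/m)$ for $j\in\ZZ_m$. For small $|t|$, both $\lambda_2(w)$ and $\lambda_n(w)$ belong to the first list and do not depend on $t$.
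\end{proof}

\subsection{Proof of Theorem~\ref{thm:oneside}}
Let $\lambda\in\{\lambda_2,\lambda_n\}$ and keep the notation of \S\ref{subsec:stab}. By \eqref{eq:gamma}, $\gamma_1\neq\gamma_2$ and $(1-\gamma_2)/(\gamma_1-\gamma_2)=-\eta$. Hence, for any vector $x=(x_j)_{j\sim i}$ with sum zero and any $l\sim i$,
\begin{equation}\label{eq:local}
n\Big\langle\sum_{j\sim i}x_jp_j,\;p_l\Big\rangle=(\gamma_1-\gamma_2)(A_ix-\eta x)_l.
\end{equation}
The row $v_i$ vanishes if and only if it is orthogonal to $p_i$ and to all $p_l$ with $l\sim i$. Since $n\langle v_i,p_i\rangle=(1-\gamma_1)\sigma_i$, equation \eqref{eq:local} shows that $L_\omega P=0$ if and only if $\omega\in Z_\lambda$.

If $\ones+\omega$ is optimal, then $L_\omega P=0$ by Lemma~\ref{lem:var}, so $\omega\in Z_\lambda$. Conversely, let $\omega\in Z_\lambda$. Then $\ones+t\omega$ is admissible for small $|t|$, and $L+tL_\omega$ agrees with $L$ on $\RR\ones\oplus\mathcal E_\lambda$. On the orthogonal complement, the eigenvalues of $L$ lie strictly on one side of $\lambda$, and this persists for small $|t|$. So $\ones+t\omega$ is optimal. This proves the statement about affine hulls.

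(1) Let $\lambda=\lambda_2$, so that $\eta<-1$ and $\gamma_1>\gamma_2$. Suppose $0\neq\omega\in Z_\lambda$. Summing over all triangles $\{e,f,g\}$ gives
$$0\leq\sum(\omega_e+\omega_f+\omega_g)^2=a_1\|\omega\|^2+\sum_i\omega_i^\top A_i\omega_i=(a_1+2\eta)\|\omega\|^2.$$
Thus $a_1\geq-2\eta>2$. Suppose $a_1=3$, so that $\eta\geq-3/2$. The local graphs are cubic, so their eigenvectors for eigenvalues other than $3$ have sum zero. Multiplying \eqref{eq:local} by $x_l$ and summing over $l$ shows that all their eigenvalues are at least $\eta>-2$. A connected regular graph with smallest eigenvalue greater than $-2$ is complete or an odd cycle (Doob--Cvetkovi\'c, see \cite[Corollary 3.12.3]{BCN}). So every local graph is a disjoint union of copies of $K_4$, with eigenvalues $3$ and $-1$ only. This contradicts $\omega\neq0$.

For $K_{2,2,2,2}$ we have $\lambda_2=k=6$, $b_1=1$ and $\eta=-2$. Let $\omega$ be $1$ between the parts $1,2$ and between $3,4$, let it be $-1$ between $1,3$ and between $2,4$, and let it be $0$ elsewhere. Then $\omega\in Z_{\lambda_2}$.

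(2) Here $A_i=0$, so $Z_{\lambda_n}=0$ unless $\eta=0$. Now $\eta=0$ means $\lambda_n=2k$, that is, $G$ is bipartite. In that case, alternating signs along a cycle give a nonzero element of $Z_{\lambda_n}$.

(3) Both graphs have $\lambda_n=8$, $b_1=3$ and $\eta=2$. The local graphs of the Shrikhande graph are hexagons, whose eigenvectors for the eigenvalue $2$ are constant. So $Z_{\lambda_n}=0$. For $K_4\square K_4$, take $\omega=1$ on horizontal edges and $\omega=-1$ on vertical edges. \qed

\subsection{Circulants with two generators}
We use the following classification, which also follows from \cite[Theorem 7]{CJ}.

\begin{theorem}[W{\l}odarski \cite{wlod}]\label{thm:wlod}
Suppose four rational angles in $[0,180]$, measured in degrees, have cosines summing to zero. Up to order, they form a quadruple of one of these types:
\begin{enumerate}
\item[(I)] $(\phi,180-\phi,\psi,180-\psi)$;
\item[(II)] $(90,\delta,120-\delta,120+\delta)$ with $0\leq\delta\leq60$;
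\item[(III)] one of
\begin{gather*}
(60,72,90,144),\quad(60,36,108,180),\quad(60,72,84,156),\\
(60,12,132,144),\quad\left(60,\tfrac{360}7,\tfrac{720}7,\tfrac{1080}7\right),
\end{gather*}
or one of these with every entry $\phi$ replaced by $180-\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Until Step 5 we assume that $G$ has degree $4$.

\emph{Step 1: a lattice problem.} Let $\Lambda=\ZZ\cdot\frac{2\pi}{n}(a,b)+2\pi\ZZ^2$. The map $(x,y)\mapsto\chi$, where $\chi(a)=e^{ix}$ and $\chi(b)=e^{iy}$, identifies $\Lambda/2\pi\ZZ^2$ with the group of characters. So $\Lambda$ has covolume $4\pi^2/n$. The eigenvalue of $(x,y)$ is $4-2f(x,y)$, where
$$f(x,y)=\cos x+\cos y=2\cos s\cos t,\qquad s=\frac{x+y}2,\quad t=\frac{x-y}2.$$
Let $\rho$ be the maximum of $f$ on $\Lambda\setminus2\pi\ZZ^2$. By Lemma~\ref{lem:char}, $G$ is lower rigid if and only if there are a maximizer with $\cos x\geq\cos y$ and a maximizer with $\cos x\leq\cos y$; the two may coincide. Upper rigidity is the same condition for the minimizers of $f$.

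Every point with $f>0$ is congruent modulo $2\pi\ZZ^2$ to a point of the diamond
$$D=\{|x|+|y|<\pi\}=\{|s|,|t|<\pi/2\},$$
and $\log f$ is strictly concave on $D$. By Minkowski's theorem, $\Lambda$ has a nonzero point with $|x|+|y|\leq R=\pi\sqrt{8/n}$. For $n>8$ this gives $\rho\geq2\cos^2(R/2)=1+\cos R$. Hence
\begin{equation}\label{eq:mink}
\rho\leq0\Rightarrow n\leq8,\qquad \rho\leq\tfrac12\Rightarrow n\leq18,\qquad \rho\leq1+\cos72^\circ\Rightarrow n\leq50.
\end{equation}

\emph{Step 2: maximizers on a diagonal.} We claim that (B) holds if and only if $\rho>0$ and some maximizer in $D$ has $|x|=|y|$, and that $G$ is then conformally rigid. Changing the sign of $b$ if necessary, it suffices to treat $c=a-b$ and the diagonal $x=y$.

Put $h=n/m\geq2$. All points of $\Lambda$ lie on the lines $t\in(\pi/h)\ZZ$. The characters with $\chi(c)=1$ form a group of order $m$, so the points on the line $t=0$ are those with $s\in(2\pi/m)\ZZ$. The line $t=\pi/h$ contains the lattice point with $x=2\pi ja/n$, for which $s=\pi(2ja-m)/n$. So the smallest value of $|s|$ on this line is $\pi r/n$, which is at most $\pi/m$.

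If $\rho>0$ is attained in $D$ on the line $t=0$, then $m\geq5$ and $\rho=2\cos(2\pi/m)$. Comparison with the line $t=\pi/h$ gives \eqref{eq:B}.

Conversely, assume (B). Then $h<m$, because otherwise the left side of \eqref{eq:B} would be at least $\cos^2(\pi/m)>\cos(2\pi/m)$. A nonzero point of $\Lambda\cap D$ satisfies one of
$$t=0,\ |s|\geq\frac{2\pi}m;\qquad |t|=\frac\pi h,\ |s|\geq\frac{\pi r}n;\qquad |t|\geq\frac{2\pi}h>\frac{2\pi}m.$$
In each case $f\leq2\cos(2\pi/m)$. So $(2\pi/m,2\pi/m)$ is a maximizer, and $G$ is lower rigid.

Minimizing $f$ on $\Lambda$ is the same as maximizing it on $\Lambda+(\pi,\pi)$. This coset lies on the same lines, and it has a point with $t=0$ and $|s|\leq\pi/m$. Its points in $D$ with $t\neq0$ have $f\leq2\cos(\pi/h)<2\cos(\pi/m)$. So the maximum is attained where $x=y$, and $G$ is upper rigid. This proves the claim.

\emph{Step 3: the other listed graphs.} If (A) holds, then $a$ and $b$ are units, because $\gcd(a,b,n)=1$. Multiplication by $b/a$ is then an automorphism exchanging $\{\pm a\}$ and $\{\pm b\}$. So $G$ is edge-transitive, and thus conformally rigid by \cite[Proposition 2.1]{ST}. The octahedron $C_6(\{1,2\})$ is edge-transitive as well.

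From now on we measure angles in degrees. The characters of $C_{30}(\{3,5\})$ are the points $(36l,60l)$. If $6\mid l$ and the character is nontrivial, then $f\leq1+\cos72$, with equality at $(72,0)$. If $l\equiv\pm1\pmod6$, then $f\leq\cos36+\frac12=1+\cos72$, with equality at $(36,60)$. Otherwise $f\leq\frac12$. So the graph is lower rigid. It is upper rigid because $l=15$ gives the minimizer $(180,180)$.

For $C_{12}(\{2,3\})$, the values of $f$ at $(60l,90l)$ for $l=1,\dots,6$ are $\frac12,-\frac32,-1,\frac12,\frac12,0$. The maximizers $(60,90)$ and $(240,0)$ show that the graph is lower rigid. The only minimizers are $\pm(120,180)$, so it is not upper rigid.

\emph{Step 4: the list is complete.} Let $G$ be lower rigid. Up to equivalence, the graphs with $n\leq8$ are $C_n(\{1,2\})$ for $5\leq n\leq8$ and $C_8(\{1,3\})$. Among them, $C_7(\{1,2\})$ and $C_8(\{1,2\})$ have $\rho>0$, and the others satisfy (A) or (C). By \eqref{eq:mink} and Step 2, we may therefore assume that $\rho>0$ and that there are maximizers $p=(x,y)$ and $q=(x',y')$ in $D$ with
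$$(|x|-|y|)(|x'|-|y'|)<0.$$
We are free to exchange $p$ and $q$, to exchange $a$ and $b$, and to change the sign of any of $a,b,p,q$.

On $D$, the function $f$ is even and strictly decreasing along rays from $0$. Since $q\neq\pm p$, the vectors $p,q$ are linearly independent. By strict concavity of $\log f$, we have $f>\rho$ on the triangle with vertices $0,p,q$, except at $p$ and $q$. So this triangle contains no lattice points other than its vertices, and
\begin{equation}\label{eq:basis}
\Lambda=\ZZ p+\ZZ q.
\end{equation}
Apply Theorem~\ref{thm:wlod} to $(|x|,|y|,180-|x'|,180-|y'|)$. Exchanging $p$ and $q$ replaces all entries by their supplements, which preserves each of the three types.

\emph{Type (I).} Since $|x|+|y|<180$, we have $\{|x|,|y|\}=\{|x'|,|y'|\}$. So we may take $q=(y,\varepsilon x)$ with $\varepsilon=\pm1$. The map $(u,v)\mapsto(v,\varepsilon u)$ sends $p$ to $q$ and $q$ to $\varepsilon p$, so it preserves $\Lambda$ by \eqref{eq:basis}. Hence $(b,\varepsilon a)\equiv l(a,b)\pmod n$ for some $l$. This gives $b^2\equiv lab\equiv\varepsilon a^2$, which is (A).

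\emph{Type (II).} We may take $p=(\phi,90)$ with $0\leq\phi<90$, so that $\rho=\cos\phi$. The remaining two entries of the quadruple have cosines $\cos(\phi\pm120)$. Hence we may take $q=(60+\phi,\pm(60-\phi))$, and $|x'|>|y'|$ forces $\phi>0$. The point $4p\equiv(4\phi,0)$ has some order $d\geq2$ modulo $360\ZZ^2$. Then $(360/d,0)\in\Lambda$, so $1+\cos(360/d)\leq\rho<1$. Thus $d\in\{2,3\}$ and $\phi\in\{30,45,60\}$.
\begin{itemize}
\item If $\phi=30$, then $q=(90,\pm30)$ and we are in type (I).
\item If $\phi=45$, then $3q=(315,\pm45)$ has $f=\sqrt2>\rho$, a contradiction.
\item If $\phi=60$, then $\rho=\frac12$ and $p$ has order $12$. By \eqref{eq:mink}, $n=12$. So $p$ generates the character group, and $G$ is equivalent to $C_{12}(\{2,3\})$.
\end{itemize}

\emph{Type (III).} We may take $p=(\phi,60)$ or $p=(\phi,120)$, where $\phi$ is another entry of the quadruple. Either $\phi\in\{0,90,180\}$, or the order of $\phi$ modulo $360$ is divisible by $5$ or by $7$.

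In the first case, $\rho>0$ leaves only $p=(90,60)$ and $p=(0,120)$. For both, $\rho=\frac12$ and $\{|x'|,|y'|\}=\{36,108\}$. So $q$ has order $10$, while the order of $p$ is divisible by $3$. Thus $30\mid n$, contradicting \eqref{eq:mink}.

In the second case, a multiple of $6p\equiv(6\phi,0)$ is congruent to $(360/5,0)$ or to $(360/7,0)$. Hence $\rho\geq1+\cos72=\frac12+\cos36$. This forces $p=(\phi,60)$ with $\phi\leq36$, and so $\phi\in\{12,36\}$.
\begin{itemize}
\item If $\phi=12$, we may take $q=(48,\pm36)$. By \eqref{eq:basis}, $n=360^2/|\det(p,q)|$, which equals $900/17$ or $900/23$. This is absurd.
\item If $\phi=36$, then $\rho=1+\cos72$ and $p$ has order $30$. By \eqref{eq:mink}, $n=30$, and $G$ is equivalent to $C_{30}(\{3,5\})$.
\end{itemize}

\emph{Step 5: degree $3$.} We return to radians. Let $n=2d$ and $S=\{\pm a,d\}$, and suppose $G$ is lower rigid. By Lemma~\ref{lem:char}, some $\chi\in M_{\lambda_2}$ has $\re\chi(a)\geq\chi(d)$. As $\chi$ is nontrivial, $\chi(d)=-1$. Hence $\lambda_2=4-2\re\chi(a)\geq2$. The characters that equal $1$ at $d$ give $\lambda_2\leq2-2\cos(2\pi/d)$, so $d\leq4$.

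If $d=4$, then $\lambda_2=2$ and $\chi(a)=1$. This is impossible, because $a$ then generates $\ZZ_8$. The remaining graphs are the triangular prism, which is not lower rigid \cite[\S2.4]{ST}, and the edge-transitive graphs $K_4$ and $K_{3,3}$.
\end{proof}

\subsection{Circulants of any degree}
We use Mann's theorem \cite{mann} in the following form. If $\zeta_1,\dots,\zeta_\ell$ are roots of unity forming a minimal linearly dependent set over $\QQ$, then $(\zeta_u/\zeta_v)^N=1$ for all $u,v$, where $N$ is the product of the primes up to $\ell$.

\begin{lemma}\label{lem:indep}
Under each assumption of Theorem~\ref{thm:cyc}, any set of at most $2k$ distinct numbers of the form $\chi(s)$, with $\chi\in M_\lambda$ and $s\in S$, is linearly independent over $\QQ$.
\end{lemma}
\begin{proof}
If $n$ is prime, these numbers are primitive $n$-th roots of unity, which are linearly independent. In the other cases, suppose there is a minimal dependent subset $\zeta_1,\dots,\zeta_\ell$, with $2\leq\ell\leq2k$. Let $N$ be the product of the primes up to $2k$. Then all ratios $\zeta_u/\zeta_v$ are $N$-th roots of unity. They are also $n$-th roots of unity, which is a contradiction if $\gcd(n,N)=1$. This settles (c).

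Assume (b). Write $\chi(s)=e^{i\phi_s}$ if $\lambda<1/k$, and $\chi(s)=-e^{i\phi_s}$ if $\lambda>2k-1/k$, with $|\phi_s|\leq\pi$. In both cases $\sum_{s\in S}(1-\cos\phi_s)<1/k$. If $s=-s$, this forces $\phi_s=0$. Otherwise $s$ and $-s$ contribute equally, so $4\sin^2(\phi_s/2)<1/k$. Since $\sin(\phi/2)\geq3\phi/(2\pi)$ on $[0,\pi/3]$, we get $|\phi_s|<\pi/(3\sqrt k)$.

Thus all $\zeta_u$ lie in an open arc of length $2\pi/(3\sqrt k)$. Let $\zeta_1$ be the first of them along the arc. Then $\zeta_u=\zeta_1\exp(2\pi i e_u/N)$ with distinct integers $0\leq e_u<N/(3\sqrt k)$. On the other hand, Euler's function satisfies
$$\frac{\varphi(N)}N\geq\frac12\prod_{j=1}^{k-1}\frac{2j}{2j+1}\geq\frac12\prod_{j=1}^{k-1}\sqrt{\frac{2j-1}{2j+1}}=\frac1{2\sqrt{2k-1}}>\frac1{3\sqrt k}.$$
So the dependence gives a nonzero rational polynomial of degree less than $\varphi(N)$ that vanishes at $\exp(2\pi i/N)$. This is impossible.

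Finally, (a) implies (b). Divide the unit circle into $5k$ equal arcs, and choose one element from each of the $\lceil k/2\rceil$ classes $\{\pm s\}$ in $S$. By the pigeonhole principle, two distinct characters send each chosen element into the same arc. Their quotient is a nontrivial character with $|\phi_s|\leq2\pi/(5k)$ for all $s\in S$. Hence $\lambda_2\leq2\pi^2/(25k)<1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Suppose $\lambda$ is cyclotomic, with $\chi$ and $H$ as in the definition. Then $\chi^t\in M_\lambda$ for all $t\in H$, and $\sum_{t\in H}\chi(ts)$ is independent of $s\in S$. Lemma~\ref{lem:char} applies with $\mu$ uniform on these characters, and Proposition~\ref{prop:emb} gives rigidity.

For the converse, fix $\chi\in M_\lambda$, of order $m$, and view it as an injective character of $\ZZ_m$. Let $\bar S$ be the image of $S$ in $\ZZ_m$, counted with multiplicity, and put
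$$H=\{t\in\ZZ_m^\times:t\bar S=\bar S\}.$$
Note that $-1\in H$. If $\psi\in M_\lambda$, then $\sum_{s\in S}\psi(s)=\sum_{s\in S}\chi(s)$. By Lemma~\ref{lem:indep}, the multisets $\psi(S)$ and $\chi(S)$ are equal. Since $S$ generates $\ZZ_n$, the characters $\psi$ and $\chi$ have the same image, and so the same order. The character group is cyclic, so $\psi=\chi^t$ with $t\in\ZZ_m^\times$. Equality of the multisets means that $t\in H$. Thus $M_\lambda=\{\chi^t:t\in H\}$.

By rigidity, there are a probability vector $\mu$ on $H$ and a constant $c$ with $\sum_{t\in H}\mu_t\re\chi(ts)=c$ for all $s\in\bar S$. Replace $s$ by $us$ and average over $u\in H$. As $-1\in H$, we get
$$\frac1{|H|}\sum_{t\in H}\chi(ts)=c\qquad\text{for all }s\in\bar S.$$
All terms here belong to $\chi(S)$. So Lemma~\ref{lem:indep} shows that $Hs=Hs'$ for all $s,s'\in\bar S$. The support of $\bar S$ is therefore a single orbit $Hs$. It generates $\ZZ_m$, so $s$ is a unit. The multiplicities are $H$-invariant, and hence constant. Thus $\lambda$ is cyclotomic.
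\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
If $n$ is prime and $G$ is lower or upper rigid, then Theorem~\ref{thm:cyc} applies with $m=n$. So $S$ is a coset of a subgroup of $\ZZ_n^\times$, and $G$ is edge-transitive. Conversely, edge-transitive graphs are conformally rigid \cite[Proposition 2.1]{ST}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:72}}
Let $p>30^3$ be a prime with $p\equiv1\pmod6$. The subgroup of order $6$ in $\ZZ_p^\times$ is $H=\{\pm1,\pm z,\pm z^2\}$, where $1+z+z^2=0$. In $\ZZ_{60p}=\ZZ_{12}\times\ZZ_5\times\ZZ_p$, take the set of $72$ elements
$$S=\Big(\big(\{\pm2\}\times\{\pm1,\pm2\}\big)\cup\big(\{\pm3\}\times\{\pm1\}\big)\Big)\times H.$$
The character $(j,l,u)$ has eigenvalue $72(1-\xi_{j,l}\tau_u)$, where
$$\xi_{j,l}=\frac23\,c_l\cos\frac{\pi j}3+\frac13\cos\frac{\pi j}2\cos\frac{2\pi l}5,\qquad \tau_u=\frac16\sum_{t\in H}\cos\frac{2\pi tu}p,$$
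with $c_0=1$ and $c_l=-1/4$ for $l\neq0$.

For $j=0,\dots,6$, the values $\xi_{\pm j,0}$ are $1,\frac13,-\frac23,-\frac23,0,\frac13,\frac13$. For $l\neq0$ we have $|\xi_{j,l}|\leq\frac12$. Each $\tau_u$ has the form
$$\tfrac13\big(\cos x+\cos y+\cos(x+y)\big)=\tfrac16\big(|1+e^{ix}+e^{-iy}|^2-3\big).$$
So $-\frac12\leq\tau_u\leq1$, and $\tau_u=1$ only for $u=0$. In particular, the graph is connected. The last paragraph of the proof of Lemma~\ref{lem:indep}, applied to $\Cay(\ZZ_p,H)$, gives $\tau_u>35/36$ for some $u\neq0$.

It follows that $\lambda_2$ is attained by a character $(0,0,u)$ of order $p$. So $\lambda_2$ is cyclotomic, and the graph is lower rigid.

The minimum of $\xi_{j,l}\tau_u$ is $-\frac23$, attained exactly at $(\pm2,0,0)$ and $(\pm3,0,0)$. Give these first and second characters, $(2,0,0)$ and $(3,0,0)$, the masses $\frac23$ and $\frac13$. Then $\sum_\chi\mu_\chi\re\chi(s)$ equals $\frac23(-\frac12)+\frac13(-1)=-\frac23$ if $s$ has first coordinate $\pm2$. It equals $\frac23(-1)+0=-\frac23$ if $s$ has first coordinate $\pm3$. By Lemma~\ref{lem:char}, the graph is upper rigid.

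The characters in $M_{\lambda_n}$ have orders $6$ and $4$, and $S$ contains even elements, which are units for neither modulus. So $\lambda_n$ is not cyclotomic. \qed

\end{document}
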